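\documentstyle[preprint,aps]{revtex}
\begin{document}
\draft
\title{Spin-Charge Separation at Nonzero Temperature due to Incommensurate Spin Fluctuations in Nested 2D Metals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The charge response induced by incommensurate antiferromagnetic fluctuations in two dimensions (2D) is treated to all orders in the static mode-coupling theory. It is proved that, when the mode coupling favors collinear spins, the charge susceptibility at twice the magnetic wavevector is infinite below a nonzero temperature, while the spin susceptibility is finite at every temperature. The required couplings are derived for a flat nested Fermi surface, where the divergence occurs at $2\pi\delta$ for small hole concentration $\delta$. The Aslamazov-Larkin anomaly thus develops into a phase with critical charge correlations and short-ranged spin correlations.
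\end{abstract}

\narrowtext

A long-standing question about doped cuprates is why charge responds on a scale set by the doped holes, while spin responds near the antiferromagnetic wavevector. Miyake and Narikiyo \cite{mn} proposed an answer within Fermi-liquid theory. Two spin fluctuations, at incommensurate wavevectors ${\bf Q}_i^*$ and ${\bf Q}_j^*$, combine in the Aslamazov-Larkin (AL) diagram to give a peak of the charge susceptibility at ${\bf Q}_i^*-{\bf Q}_j^*$. Their peaks are highest at ${\bf q}=0$, and remain finite as long as the spin susceptibility does. Higher orders were estimated by one geometric series.

Later work suggests that much more happens. Resummed AL terms give a charge instability in a multiorbital model \cite{yk}. Charge order without spin order appears in Landau theory \cite{zke}, in renormalization-group treatments of defects \cite{ks,mxm}, and in a recent gauge theory built on mean-field stripes \cite{mg}. Each of these approaches truncates the fluctuations or starts from local order.

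Rigorous results have so far concerned the two sectors separately, in other models. Exponential decay is now known for the $O(N)$ model with $N\ge3$ \cite{oai,dhy}, and decay faster than any power for the RP$^2$ and RP$^3$ models \cite{osh}. Power-law correlations are known for the Heisenberg model with easy-plane anisotropy \cite{gm}. We know of no proof that an isotropic magnet can have short-ranged spins and a critical composite of those same spins.

The purpose of this paper is to prove this for the mode-coupling theory underlying Ref.\ \cite{mn}, without truncating its diagrams. The theory itself, namely the quartic functional of the zero-frequency modes with a lattice cutoff, is our starting point. We claim no theorem about the Hubbard model.

Let the magnetic wavevectors be $\pm{\bf Q}_1,\pm{\bf Q}_2$, with ${\bf Q}_1=(\pi+q,\pi)$ and ${\bf Q}_2=(\pi,\pi+q)$. Their amplitudes form a field $\phi=(\Phi_1,\Phi_2)\in{\bf C}^3\times{\bf C}^3$. Put $n_a=|\Phi_a|^2$, $n=n_1+n_2$, and
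\begin{equation}
\rho_a=\Phi_a\cdot\Phi_a,\qquad \rho_+=\Phi_1\cdot\Phi_2,\qquad \rho_-=\Phi_1\cdot\bar\Phi_2 .
\end{equation}
On a square box $\Lambda$ of coarse-graining cells with free boundary, the weight is $e^{-\beta H}$, where
\begin{eqnarray}
H&=&\sum_{\langle xy\rangle}|\phi_x-\phi_y|^2+\sum_xV(\phi_x),\label{H}\\
V&=&\eta_0n+un^2+wn_1n_2-v(|\rho_1|^2+|\rho_2|^2)-v'(|\rho_+|^2+|\rho_-|^2).\label{V}
\end{eqnarray}
This is the general quartic potential allowed by symmetry at generic $q$. Its quartic part is assumed positive definite. The bare mass $\eta_0$ is negative below the mean-field instability. Taking the cell size to be the coherence length there fixes $V$ and gives $\beta\sim A|\eta_0^{\rm phys}|/\gamma_4T$, where $A$, $\eta_0^{\rm phys}$ and $\gamma_4$ are the unscaled gradient, mass and quartic coefficients. Large $\beta$ therefore means low temperature.

The three-fermion vertex $\gamma_3$ couples the charge density at $2{\bf Q}_a$ to $\rho_a$, and that at ${\bf Q}_1\pm{\bf Q}_2$ to $\rho_\pm$. Each $\rho$ has zero mean by phase symmetry. The fluctuation part of the charge susceptibility is thus proportional to $\gamma_3^2\kappa_\rho/T$, with
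\begin{equation}
\kappa_\rho={1\over|\Lambda|}\sum_{x,y\in\Lambda}G_\rho(x,y),\qquad G_\rho(x,y)=\langle\rho_x\bar\rho_y\rangle .
\end{equation}
Wick's theorem with dressed propagators would reduce this to the AL term of Ref.\ \cite{mn}. Our three results are as follows.

{\bf (A)} {\it Let SU(2) act orthogonally on $\phi$, leaving $V$ invariant. Let $O$ and $O'$ be polynomials, and let the group average of $O$ vanish. Then for every $\beta>0$, uniformly in $\Lambda$,
\begin{equation}
|\langle O(\phi_x)O'(\phi_y)\rangle|\le C\exp[-c\ln^2(2+|x-y|)].\label{A}
\end{equation}
In particular, the spin susceptibility is finite at all wavevectors and temperatures.}

{\bf (B)} {\it Let $\eta_0<0$, $v>0$, $v'\ge0$, and $\tilde w=w+2v-2v'$. Suppose either $\tilde w>0$ (stripes), or $\tilde w<0$ and $v'>0$ (grid). There are $L$, $\beta_0$ and $c>0$ with the following property. If $\beta\ge\beta_0$ and $\Lambda$ increases to ${\bf Z}^2$ through boxes made of $L\times L$ blocks, then for distinct blocks $b,b'$
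\begin{equation}
\liminf_\Lambda\sum_{x\in b,\,y\in b'}G_\rho(x,y)\ge{c\over|b-b'|},\qquad\lim_\Lambda\kappa_\rho=\infty .\label{B}
\end{equation}
This holds for $\rho_1$ and $\rho_2$, and in the grid case also for $\rho_\pm$.}

{\bf (C)} {\it For a square nested Fermi surface with linear dispersion, let the bare spin susceptibility have a nondegenerate maximum at $q\ne0$. Then the fermion loops give
\begin{equation}
u=2v>0,\qquad w=v'=0,\qquad\gamma_3(2{\bf Q}_a)\ne0 .\label{C}
\end{equation}
Hence the stripe case of (B) applies when $\eta_0<0$.}

We first derive (C). Choose units in which the Fermi velocities are $(\pm1,\pm1)$. Each pair of opposite faces gives a one-dimensional problem along a diagonal, with energies $\pm k-\mu$ and exchange field $\Delta(t)=Pe^{iqt}+P^\dagger e^{-iqt}$, where $P=\Phi\cdot\sigma$. For the two diagonals,
\begin{equation}
\Phi=e^{i\alpha}\Phi_1+\Phi_2\qquad{\rm and}\qquad\Phi=e^{i\alpha}\Phi_1+\bar\Phi_2,\label{avg}
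\end{equation}
and the phase $\alpha$ is averaged over parallel lines.

With $z=\omega-i\mu$, the free energy is a positive multiple of
\[
-{\rm Re}\sum_{\omega>0}{\rm Tr}\ln[1+(z+\partial_t)^{-1}\Delta(z-\partial_t)^{-1}\Delta].
\]
Put $p_\pm=(2z\pm iq)^{-1}$. At fourth order, the two alternating orderings of $P$ and $P^\dagger$ have momentum integrals $2p_\pm^3$. Each of the other four has $p_+p_-(p_++p_-)$. Therefore
\begin{eqnarray}
F&=&{\rm Re}\sum_{\omega>0}\Big[-(p_++p_-)\,{\rm tr}PP^\dagger+(p_+^3+p_-^3)\,{\rm tr}(PP^\dagger)^2\nonumber\\
&&\qquad\qquad+2p_+p_-(p_++p_-)\,{\rm tr}P^2P^{\dagger2}\Big].
\end{eqnarray}
The traces are $2n$, $2(2n^2-|\rho|^2)$ and $2|\rho|^2$, where for the moment $n=|\Phi|^2$ and $\rho=\Phi\cdot\Phi$. We also have
\[
p_+^3+p_-^3=-\frac12\partial_q^2(p_++p_-),\qquad p_+p_-(p_++p_-)=-{1\over2q}\partial_q(p_++p_-).
\]
In terms of the polarization $\Pi(q)={\rm Re}\sum_{\omega>0}(p_++p_-)$, cut off at the bandwidth, this gives
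\begin{equation}
F=-2\Pi n-\Pi''\,(2n^2-|\rho|^2)-(2\Pi'/q)|\rho|^2 .
\end{equation}

At the maximum of $\Pi$ the last term vanishes and $-\Pi''>0$. In the average over eq.\ (\ref{avg}), $2n^2$ and $|\rho|^2$ each acquire the same term $2|\rho_+|^2+2|\rho_-|^2$, which cancels. The quartic term is thus $-\Pi''[2(n_1+n_2)^2-|\rho_1|^2-|\rho_2|^2]$, as claimed. The triangle loop at momentum $2q$ is proportional to
\[
{\rm Re}\sum_{\omega>0}ip_+p_-=-8\mu\sum_{\omega>0}\omega\,|4z^2+q^2|^{-2},
\]
which is nonzero for $\mu\ne0$. This establishes eq.\ (\ref{C}).

For $T\ll|\mu|$ the maximum is nondegenerate and approaches $q=2|\mu|$. The Luttinger count $1-\delta=(1-|\mu|/\pi)^2$ then gives $2q\simeq2\pi\delta$. This is $2k_{\rm F}$ for a row of spinless holes of density $\delta$, and it is the wavevector of the filled Hartree-Fock stripes \cite{schulz}.

We next prove (A). The strategy of applying noncommuting rotations on many scales, and using positivity of a fourth-order variation, is due to Ref.\ \cite{oai}. A bound of the form (\ref{A}) was obtained for projective spins in Ref.\ \cite{osh}. Our version uses no correlation inequality, so that it covers unbounded fields and couplings of either sign in $V$. Constants may depend on $\beta$, $V$, $O$ and $O'$. Write $U=\sum_eU_e$ with $U_e=-\beta|\phi_x-\phi_y|^2$ on the edge $e=(x,y)$. Sites outside $\Lambda$ may be added with $U_e=0$, so the boundary of $\Lambda$ plays no role.

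The amplitudes are controlled by the quartic growth of $V$. For every $\lambda>0$,
\[
\langle e^{\lambda|\phi_x|^2}\mid{\rm rest}\rangle\le\exp\Big(C_\lambda+{\lambda\over8}\sum_{y\sim x}|\phi_y|^2\Big).
\]
Here $2\beta|\phi_x||\phi_y|\le\lambda|\phi_y|^2/8+8\beta^2|\phi_x|^2/\lambda$ is used in the numerator, and evenness of $V$ in the denominator. By H\"older's inequality, $m_x=\ln\langle e^{\lambda|\phi_x|^2}\rangle$ obeys $m_x\le C_\lambda+\frac12\max_{y\sim x}m_y$. If some sites are frozen at values with $|\phi|^2\le r$, then at distance $d$ from them
\begin{equation}
m_x\le2C_\lambda+2^{-d}\lambda r .\label{mom}
\end{equation}
With no frozen sites, $m_x\le2C_\lambda$.

Consider the annulus between concentric squares of radii $R$ and $R+W$, with $r^{1/3}\le W\le R$ and $r$ large. Freeze fields $\xi$ and $\xi'$ on the inner and outer squares, with $|\phi|^2\le r$. Let $Z(g)$ be the partition function when $\xi$ is rotated by $g$, and let $\nabla^2$ be the Laplacian on SU(2). The main estimate is
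\begin{equation}
\nabla^2Z\ge-{CR\over W\ln W}\,Z .\label{lap}
\end{equation}
To prove it, let $E$ denote the average in this annulus, followed by a uniformly random global rotation. By eq.\ (\ref{mom}), all moments $Ee^{\lambda|\phi_x|^2}$ are bounded in the core, which consists of the sites at distance at least $W/10$ from both squares.

Let $X_x^i$ be the rotation generators at $x$, with $[X^i,X^j]=\epsilon_{ijl}X^l$. Orient the edges along the positive axes. For a site function $a$ and an edge function $h$, set $da(e)=a(y)-a(x)$, $(ah)(e)=a(x)h(e)$, and
\[
D_a^i=\sum_xa(x)X_x^i,\quad J^i(h)=\sum_eh(e)X_y^iU_e,\quad K^{ij}(h)=\sum_eh(e)X_y^iX_y^jU_e .
\]
Since $(X_x^i+X_y^i)U_e=0$, we have $D^i_aU=J^i(da)$ and
\begin{equation}
D_a^iJ^j(h)=\epsilon_{ijl}J^l(ah)+K^{ij}(h\,da).\label{alg}
\end{equation}
If $a$ takes a single value on all frozen sites, integration by parts and global invariance give
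\begin{equation}
E[D_a^iF]=-E[FJ^i(da)].\label{ibp}
\end{equation}
Applying this twice yields
\begin{eqnarray}
E[D_b^2D_a^1F]&=&E\big[F\{B(a,b)+J^3(a\,db)\}\big],\label{ward}\\
B(a,b)&=&J^1(da)J^2(db)+K^{12}(da\,db).\nonumber
\end{eqnarray}
Define the symmetric bilinear form ${\cal R}(h,h')=E[J^3(h)J^3(h')+K^{33}(hh')]$. Equations (\ref{alg}) and (\ref{ibp}) imply ${\cal R}(h,db)=0$ when $b$ vanishes on the frozen sites. If $f=1$ on the inner square and $f=0$ on the outer one, rotating each site by an angle proportional to $f$ shows that
\begin{equation}
\nabla^2Z/Z=3{\cal R}(df,df).\label{resp}
\end{equation}

Call $(a,b)$ a pair of scale $s$ if both functions are supported in a square of side $O(s)$ well inside the core, with $|a|,|b|\le C$ and $|da|,|db|\le C/s$. For every such pair,
\begin{equation}
E[J^3(a\,db)^2]\le C .\label{trans}
\end{equation}
To see this, scale $a$ so that $|a|\le1/2$, and put $\alpha=\arcsin a$. Rotate $\phi_x$ by $\alpha(x)$ about axis 1, and then by $b(x)$ about axis 2. This preserves the single-site measures, and changes $U$ by
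\[
\delta U=J^1(d\alpha)+J^2(\cos\alpha\,db)\pm J^3(a\,db)+O({\cal E}),
\]
where ${\cal E}=\sum_e(d\alpha^2+db^2)(|\phi_x|^2+|\phi_y|^2)$. Thus $Ee^{\delta U}=1$. Since $\sum_e(d\alpha^2+db^2)\le C$, Jensen's inequality bounds all exponential moments of ${\cal E}$.

Reversing both $\alpha$ and $b$ reverses the first two terms of $\delta U$ and preserves the third. H\"older's inequality, applied to the two rotations and to ${\cal E}$, therefore bounds $E\exp[\pm\frac23J^3(a\,db)]$. Reversing only $b$ gives the opposite sign, and eq.\ (\ref{trans}) follows.

Now take pairs $(a,b)$ and $(a',b')$ of scales $s\le s'$. Put $\epsilon=s/s'$, $B=B(a,b)$ and $B'=B(a',b')$. We claim that
\begin{equation}
|E[BB']-{\cal R}(a\,db,a'db')|\le C\epsilon^2,\label{key}
\end{equation}
and that the left side vanishes unless the two squares meet or are adjacent. Subtract from $a'$ and $b'$ their values at a point of the small square, and call the results $\tilde a$ and $\tilde b$. They are $O(\epsilon)$ on that square, and $B'=B(\tilde a,\tilde b)$. Use eq.\ (\ref{ward}) for $(a,b)$ with $F=B'$, and for $(\tilde a,\tilde b)$ with $F=J^3(a\,db)$. Together with ${\cal R}(a\,db,db')=0$, this shows that the difference in eq.\ (\ref{key}) equals
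\begin{equation}
E[D_b^2D_a^1B']-E[D_{\tilde b}^2D_{\tilde a}^1J^3(a\,db)]-E[K^{33}(a\tilde a\,db\,db')].\label{three}
\end{equation}
All three terms vanish for separated squares.

To estimate them, say that a sum of derivatives of the $U_e$ over the small square has size $t$ if its coefficients have absolute sum $O(t)$. Its $L^2$ norm is then $O(t)$. The operators $D_a$ and $D_b$ preserve size, while $D_{\tilde a}$ and $D_{\tilde b}$ multiply it by $\epsilon$. The third term of eq.\ (\ref{three}) has size $\epsilon^2$. So does the second, because by eq.\ (\ref{alg})
\[
D_{\tilde b}^2D_{\tilde a}^1J^3(a\,db)=-K^{22}(a\tilde a\,db\,db')+D_{\tilde b}^2K^{13}(a\,db\,da').
\]

In the first term, $D_b^2D_a^1K^{12}(da'db')$ has size $\epsilon^2$. It remains to differentiate $P_1P_2$, where $P_1=J^1(da')$ and $P_2=J^2(db')$. Suppose first that the two derivatives act on different factors. Each resulting factor is a sum of size $\epsilon$, possibly plus $J^3(a\,db')$ or $-J^3(b\,da')$. These currents have norm $O(\epsilon)$ by eq.\ (\ref{trans}), applied with $\tilde b/\epsilon$ or $\tilde a/\epsilon$ cut off at scale $s$. The products are therefore $O(\epsilon^2)$.

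Suppose next that both derivatives act on one factor. The sum $D_b^2D_a^1P_1$ has size $\epsilon$, and $D_b^2D_a^1P_2$ is $J^1(ab\,db')$ plus a sum of size $\epsilon$. By eq.\ (\ref{ibp}), the remaining factor $P_2$ or $P_1$ can be replaced by $-D_{\tilde b}^2$ or $-D_{\tilde a}^1$. This gives size $\epsilon^2$ in both cases, since $D_{\tilde a}^1J^1(ab\,db')=K^{11}(ab\,da'db')$. Equation (\ref{key}) is proved.

Choose $f$ in eq.\ (\ref{resp}) to vary only in the middle third of the annulus, with first differences $O(1/W)$ and second differences $O(1/W^2)$. For each dyadic $s$ with $1\le s\le cW$, take a partition of unity $\psi_Q$ on squares $Q$ of side $O(s)$, with $|d\psi_Q|\le C/s$. Let $\chi_Q$ be a cutoff of the same scale, equal to one on a neighborhood of the support of $\psi_Q$. For $j=1,2$ put
\[
a(x)=W\psi_Q(x)[f(x+{\bf e}_j)-f(x)],\qquad b(x)=\chi_Q(x)(x-x_Q)_j/s,
\]
where $x_Q$ is the center of $Q$. These are $O(RW/s^2)$ nontrivial pairs of scale $s$, and $df=\sum_{Q,j}(s/W)\,a\,db$ exactly.

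Average this identity over the $m\ge c\ln W$ available scales, so that each pair has coefficient $t=s/mW$. A square of scale $s$ meets only a bounded number of squares of any given scale $s'\ge s$. Equation (\ref{key}) then gives
\begin{eqnarray}
0\le E\Big[\Big(\sum tB\Big)^2\Big]&\le&{\cal R}(df,df)+C\sum_{s\le s'}{RW\over s^2}\,{ss'\over m^2W^2}\Big({s\over s'}\Big)^2\nonumber\\
&\le&{\cal R}(df,df)+{CR\over Wm},
\end{eqnarray}
which is eq.\ (\ref{lap}).

We now take $r=|x-y|_\infty$, and draw squares around $x$ with radii between $\sqrt r$ and $r/2$. Space them by $W=\lceil C_1R/\ln r\rceil$. There are at least $c\ln^2r$ annuli, and for large $C_1$ each satisfies $\nabla^2Z\ge-Z/4$.

Let $\pi$ be a nontrivial irreducible unitary representation, and let $Y(g)$ be the real part of a matrix element between unit vectors. Then $|Y|\le1$, and $\nabla^2Y=-\lambda_\pi Y$ with $\lambda_\pi\ge3/4$. Integrating $(\nabla^2Z+Z/4)(1+Y)\ge0$ over the group gives
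\begin{equation}
\Big\|\int\pi(g)Z(g)\,dg\Big\|\le\frac12\int Z(g)\,dg .\label{half}
\end{equation}

By linearity we may take $O$ to be a component of a multiplet transforming under such a $\pi$. Condition on the field on each square up to an overall rotation of that square. The relative rotations of consecutive squares are then independent, with densities proportional to the corresponding $Z(g)$. Each annulus contributes a factor of at most $1/2$ to the correlation, by eq.\ (\ref{half}). The condition $|\phi|^2\le r$ fails somewhere on the squares with probability $O(r^2e^{-r})$, and the Schwarz inequality disposes of this event. This proves (A).

We turn to (B). As in Ref.\ \cite{gm}, we shall condition on moduli and compare with a diluted XY model. Two further problems arise here. The critical field is a composite, and the spins forming it are disordered. Also, a boundary can force a wall between the two stripe orientations, so estimates uniform in the boundary condition are unavailable.

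We use three known facts.

(i) For a weight $\exp\sum_mJ_m\cos(m\cdot\theta)$ with integer vectors $m$ and $J_m\ge0$, every $\langle\cos(m\cdot\theta)\rangle$ is nonnegative and nondecreasing in every coupling \cite{gin}.

(ii) Replace each edge of ${\bf Z}^2$ by a chain of $\nu$ edges. For each $\nu$ there is a coupling $J_0$ at which the free infinite-volume XY correlation between original vertices is at least $c/{\rm distance}$. This is the theorem of Ref.\ \cite{vel} for this periodic graph; see also Proposition 2.15 and Appendix A of Ref.\ \cite{dg}.

(iii) Let $\gamma$ be a set of blocks in a box, connected through sides or corners. In each side-connected component of its complement, the blocks touching $\gamma$ at a side or corner form a side-connected set \cite{timar}.

The potential can be rewritten as
\begin{eqnarray*}
V&=&[\eta_0n+(u-v)n^2+\tilde wn_1n_2]+v\sum_a(n_a^2-|\rho_a|^2)\\
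&&+\,v'(2n_1n_2-|\rho_+|^2-|\rho_-|^2).
\end{eqnarray*}
The last two terms are nonnegative. For stripes, the set $M$ of minima has two components, $M_1=\{(e^{i\theta}{\bf s},0)\}$ and its image $M_2$ under the symmetry $\Phi_1\leftrightarrow\Phi_2$. Here ${\bf s}$ is real and of fixed length. For the grid, $M=M_1=\{(e^{i\theta_1}{\bf s},e^{i\theta_2}{\bf s})\}$ is connected.

Shift $V$ so that its minimum is zero. Its Hessian is nondegenerate transverse to $M$, because $n_a^2-|\rho_a|^2=4|{\rm Re}\Phi_a\times{\rm Im}\Phi_a|^2$ and, for collinear $\Phi_a$, the last bracket is $2n_1n_2\sin^2$ of the angle between them. Hence $V\ge c\,{\rm dist}(\phi,M)^2$.

Put $e_x=V(\phi_x)+\sum_{y\sim x}|\phi_x-\phi_y|^2$, and call $x$ regular if $e_x\le e_0$. For small fixed $e_0$, a regular site and its neighbors are all close to one component of $M$, which we call the label of the site. A block $b$ has energy $E_b=\sum_{x\in b}e_x$. It is called hot if $E_b>\tau L$, cold otherwise, and bad if $E_b>2\tau L$. We require $\tau<e_0/10$.

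In a block that is not bad, at least four fifths of the rows and of the columns are clean, meaning entirely regular. These lines intersect, so they define a label for the block. Side-adjacent blocks that are not bad share a clean line, and hence have the same label. In a cold block at most $(\tau L/e_0)^2$ sites have the wrong label, since such a site lies in neither a clean row nor a clean column.

We show that $\tau$ and $L$ can be chosen so that the following holds. Multiply the weight by $\Theta=\prod_{b\ {\rm bad}}t_b$, with arbitrary $0\le t_b\le1/\sigma$ and $0<\sigma<1$. Then, uniformly in $\Lambda$, $b$ and the $t_b$,
\begin{equation}
{\rm Prob}_\Theta(b\ {\rm is\ hot})\le\sigma\qquad{\rm for}\ \beta\ge\beta_1(\sigma).\label{peierls}
\end{equation}
The proof is a Peierls argument, in which a cluster of hot blocks is removed without making any neighboring block bad.

Let $\gamma$ be a maximal cluster of hot blocks, connected through sides or corners. Let $\Gamma$ consist of $\gamma$ and the cold blocks touching it. By (iii), those cold blocks have a single label within each component of the complement of $\gamma$. Exchange $\Phi_1$ and $\Phi_2$ throughout each component with label 2. This affects the energy only on edges leaving $\gamma$.

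Divide the blocks into tiles of side $\ell=k^2$, with $L=N\ell$. All distances below are in the maximum norm, and constants $C$ do not depend on $\tau$, $k$ or $N$. A tile in a cold block is called wrong if it contains an irregular site or has the wrong label. A cold block has at most $C(\tau L+\tau^2N^2)$ wrong tiles.

Around each $b\in\gamma$, consider the rings of tiles at distances $j=1,\ldots,N-1$. By averaging, there is a ring $j_b$ whose part in cold blocks has energy at most $C\tau\ell$ and at most $C(\tau\ell+\tau^2N)$ wrong tiles. Let $\Omega$ be the union, over $b\in\gamma$, of the tiles within distance $j_b$ of $b$. A border tile is a tile of $\Omega$ touching $\Lambda\setminus\Omega$. Every border tile lies in a cold block and on a chosen ring.

Fix a point $\phi_*\in M_1$. To each border tile that is not wrong, assign the point of $M_1$ nearest to the field at one of its sites. Assign $\phi_*$ to all other tiles of $\Omega$. Join each assigned point to $\phi_*$ by a path in $M_1$, parametrized by $[0,1]$ with speed at most $C$. Replace the field at $x\in\Omega$ by the point of its tile's path with parameter
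\[
\min\{1,[{\rm dist}(x,\Lambda\setminus\Omega)-1]/k\}.
\]

The new potential energy in $\Omega$ is zero. In each border tile, the interpolation costs $Ck\ell/k^2=Ck$. The jumps to neighboring tiles of $\Omega$ occur only within distance $k$ of its corners, and also cost $Ck$. The mismatch with the exterior costs $C\ell^2$ times the old energy of the tile, by the Schwarz inequality along paths inside the tile. For a wrong tile it costs at most $C\ell$ plus $C$ times the old energy. A ring has $O(N)$ tiles, so the cost per ring is at most
\begin{equation}
C(L/k+\ell^3+\tau^2L).\label{cost}
\end{equation}
Choose $\tau$ small, then $k$ large, and then $N$ large. This makes eq.\ (\ref{cost}) as small a fraction of $\tau L$ as we wish.

Let $H_\Omega$ be the sum of the terms of $H$ involving $\Omega$. Originally $H_\Omega>|\gamma|\tau L/2$. After the replacement, $H_\Omega\le|\gamma|\tau L/4$. Moreover, no block of $\Gamma$ is bad, since each is affected by only a bounded number of rings. Both properties persist when the field at each site of $\Omega$ is varied in a small ball whose radius depends only on $L$ and $\tau$. The energies of blocks outside $\Gamma$ are unchanged.

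Fix $\gamma$, the $j_b$, and the pattern of exchanges. The exchanges preserve the measure and the energy of the exterior field. For each exterior field compatible with these data, the original integral over $\Omega$, including the factors $t_b$ with $b\in\Gamma$, is at most
\[
[C_L\sigma^{-9}e^{-(\beta-1)\tau L/2}]^{|\gamma|}.
\]
For the exchanged exterior field, the integral over the balls around any one replacement is at least $[c_Le^{-\beta\tau L/4}]^{|\gamma|}$. There are at most $(2^8N)^{|\gamma|}$ choices of rings and exchanges. Thus $\gamma$ occurs with probability at most $[C_L'\sigma^{-9}e^{-\beta\tau L/4}]^{|\gamma|}$. Summing over clusters containing $b$ proves eq.\ (\ref{peierls}).

Now mark every bad block, and mark each other block independently with probability $\sigma$. Given the marks of all blocks except $b$, the field has a weight of the type $\Theta$. The factors are $1/\sigma$ for marked blocks, $0$ for unmarked blocks, and $t_b=1$. So $b$ is marked with conditional probability at most $2\sigma$. The unmarked blocks therefore dominate independent site percolation of density $1-2\sigma$.

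Write the Cartesian components as $\Phi_a^i=r_a^ie^{i\theta_a^i}$, and condition on all the moduli $r_a^i$. Each composite has the form $\rho=\sum_is^ie^{i\psi^i}$ with $s^i\ge0$. For $\rho_a$ we have $s^i=(r_a^i)^2$ and $\psi^i=2\theta_a^i$. For $\rho_\pm$ we have $s^i=r_1^ir_2^i$ and $\psi^i=\theta_1^i\pm\theta_2^i$. The phase-dependent terms of $-\beta H$ are
\begin{equation}
2\beta r_{a,x}^ir_{a,y}^i\cos(\theta_{a,x}^i-\theta_{a,y}^i),\qquad\beta v_\rho s_x^is_x^j\cos(\psi_x^i-\psi_x^j),\label{ferro}
\end{equation}
where $v_\rho$ is $v$ or $v'$. All coefficients are nonnegative, so (i) applies. In particular, every term of $G_\rho(x,y)=\sum_{ij}\langle s_x^is_y^j\cos(\psi_x^i-\psi_y^j)\rangle$ is conditionally nonnegative.

Consider a side-connected cluster of unmarked blocks. For stripes take $\rho=\rho_a$, where $a$ is its label; for the grid take any of the four composites. At each site $x$ on a clean line, some index $i(x)$ has the relevant moduli bounded below, both at $x$ and at its neighbors. In each block choose a crossing point $x_b$ of clean lines, and put $\psi_b=\psi_{x_b}^{i(x_b)}$. Join the points of adjacent blocks by a self-avoiding path of at most $4L$ steps along their clean lines.

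For a step from $x$ to $y$, the difference $\psi_x^{i(x)}-\psi_y^{i(y)}$ is a sum of three angles occurring in eq.\ (\ref{ferro}), up to sign. Two are edge differences, which coincide for $\rho_a$. The third is the on-site difference $\psi_y^{i(x)}-\psi_y^{i(y)}$. Each term serves at most four paths, and at most twice in each, so we may divide it into eight equal parts.

Pad each path with zero angles, which contribute only constants. We obtain $\nu=12L$ terms $J\cos\alpha_l$ per path, with $\sum_l\alpha_l=\psi_b-\psi_{b'}$, for any $J\le c\beta$. By (i), discarding everything else in eq.\ (\ref{ferro}) can only lower the correlations. They are lowered again by the replacement
\begin{equation}
\sum_{l=1}^\nu J\cos\alpha_l\ \longrightarrow\ \sum_{l=1}^\nu J\cos(\alpha_l+A_l-A_{l-1}),\qquad A_0=A_\nu=0,
\end{equation}
with new free angles $A_l$. Indeed, the left side is recovered by adding an infinite field $\sum_l\cos A_l$.

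Integration over the $A_l$ gives the weight of an XY chain of $\nu$ edges between $\psi_b$ and $\psi_{b'}$. The $\psi_b$ are independent and uniform in the reference measure. We have thus reached the model in (ii), restricted to unmarked blocks. Let $g_{bb'}$ be its correlation, which vanishes unless $b$ and $b'$ lie in one cluster. By (i), $g_{bb'}$ is increasing in the set of unmarked blocks. Averaging over the field and the marks gives
\begin{equation}
\sum_{x\in b,\,y\in b'}G_\rho(x,y)\ge c\,E_{1-2\sigma}[g_{bb'}],\label{dil}
\end{equation}
where $E_p$ refers to independent site percolation of density $p$. For stripes this is first obtained for $G_{\rho_1}+G_{\rho_2}$, and the two functions are equal by symmetry.

The dilution is removed by Wells' argument, as in Ref.\ \cite{dg}. Multiply the couplings adjacent to each original vertex by $\omega_b\in\{0,1\}$, and sum over the $\omega_b$ in the partition function. This annealed correlation is at least the one with all $\omega_b=1/2$. To verify this, duplicate the angles and expand the difference in products of $\cos\pm\cos'$. Their integrals are nonnegative \cite{gin}, and so are their coefficients, because
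\[
\sum_{\omega=0,1}(\omega+\textstyle\frac12)^j(\omega-\frac12)^l\ge0\qquad(j,l\ge0).
\]
In the annealed law, $\omega_b=1$ has conditional probability at most $p=1/(1+e^{-4J})$. Hence $E_p[g_{bb'}]$ is at least the undiluted correlation at coupling $J/2$.

Finally choose $J=2J_0(\nu)$, then $\sigma=(1-p)/2$, and then $\beta_0\ge\max\{\beta_1(\sigma),J/c\}$. Equation (\ref{dil}) and fact (ii) give the first part of eq.\ (\ref{B}). By monotonicity of the XY model in the domain, the bound holds with $c/2$ for all $|b-b'|\le R$, once $b$ is farther from the boundary than a distance depending only on $R$. Since $G_\rho\ge0$, we get $\liminf\kappa_\rho\ge cR$ for every $R$. This completes the proof of (B).

These results sort the nine peaks of Ref.\ \cite{mn} for the couplings (\ref{C}). The four at $\pm2{\bf Q}_a$ become infinite. The four at $\pm{\bf Q}_1\pm{\bf Q}_2$ stay finite at all temperatures. This follows from (A), because for $v'=0$ the field $\Phi_1$ can be rotated alone, and $\rho_\pm$ then has zero group average.

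The peak at ${\bf q}=0$, the largest in the AL approximation, is proportional to $-\partial\langle n\rangle/\partial\eta_0$, with $\langle n\rangle$ averaged over the box. Its integral over a bounded interval of $\eta_0$ is bounded uniformly in $\Lambda$. By Fatou's lemma, it can diverge with the volume only for a set of $\eta_0$ of measure zero.

The spin structure of the mode coupling is essential. If $v=v'=0$, as when the quartic vertex is represented by a single constant, any two Cartesian components of $\Phi_a$ form an SU(2) doublet. Each $(\Phi_a^i)^2$ then has zero group average, and (A) makes all eight peaks at nonzero wavevector finite. At $v'=0$ and $w\ge0$, any $v>0$ compatible with stability produces the divergence at low enough temperature.

Some questions are left open. We have not shown that the decay in eq.\ (\ref{A}) is exponential, and the constants in eq.\ (\ref{B}) are not optimized. The case $v'<0$, which curvature of the Fermi surface could produce, is covered by (A) but not by (B). Result (C) retains only the single fermion loop, without screening by the charge channel.

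In conclusion, in the static mode-coupling theory of a nested 2D metal, the charge susceptibility at twice the magnetic wavevector is infinite throughout a low-temperature phase. In the same phase the spin correlations decay faster than any power. The aspect of spin-charge separation found in Ref.\ \cite{mn} from the AL diagram is therefore a true separation when all orders are included. For flat nesting it occurs at the wavevector fixed by the hole density.

\end{document}
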